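# The cost of strong mixing: a sharp Bernstein inequality, the failure of VC theory, and regression at the i.i.d. rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much of the distribution-free theory for independent samples survives exponential strong mixing. We prove a Bernstein inequality for sequences and lattice fields and show that each of its terms is necessary. In particular, a bounded stationary sequence with exponential β-mixing can have large deviation probabilities as large as exp(−Cn/log n). We show that finite VC dimension does not imply distribution-free learnability under strong mixing: for one class of dimension at most 4, no method beats guessing at any sample size. Nevertheless, series regression attains the i.i.d. rates up to logarithms, for every design and in every lattice dimension.

## 1. Results

Krebs [K1] studied series regression on strongly mixing fields over $\mathbb Z^N$ with arbitrary design. His rates have $n^{1/(N+1)}$ in place of the sample size $n$, a loss he attributed to the available Bernstein inequalities. This raises three questions. What is the correct Bernstein inequality? Does Vapnik–Chervonenkis (VC) theory extend to strong mixing? Is the loss in regression real?

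Write $\alpha(\mathcal A,\mathcal B)=\sup|P(E\cap F)-P(E)P(F)|$, over $E\in\mathcal A$ and $F\in\mathcal B$. Let $\Lambda\subset\mathbb Z^N$ be any set of $n\ge2$ points. A field $(Z_s)_{s\in\Lambda}$ satisfies condition (M), with constants $A\ge1$ and $\gamma>0$, if

$$
\alpha\big(\sigma(Z_s:s_i\le a),\ \sigma(Z_s:s_i\ge a+k)\big)\le Ae^{-\gamma k}
\qquad(i\le N,\ a\in\mathbb Z,\ k\ge1).\tag{M}
$$

For $N=1$ this is ordinary geometric strong mixing. For every $N$ it is implied by Condition 2.1 of [K1], which requires the bound for all pairs of sets at distance at least $k$. Throughout,

$$L=1+\log(An).$$

### 1.1 Concentration

Let $EZ_s=0$ and $|Z_s|\le1$. Put $S=\sum_sZ_s$ and $V=\sum_{s,s'}|\operatorname{Cov}(Z_s,Z_{s'})|$.

For $N=1$, the best general bounds on $P(|S|\ge x)$ that I know are those of Merlevède, Peligrad and Rio [MPR1]:

$$
\exp\Big(\frac{-cx^2}{n+x\log n\log\log n}\Big),\qquad
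\exp\Big(\frac{-cx^2}{nv^2+1+x\log^2n}\Big),\qquad
\exp\Big(\frac{-cx^2}{n\log n}\Big).
$$

Here $v^2$ is a covariance sum with $nv^2\ge V$. Adamczak [Ad] obtained a Bernstein bound with a single factor $\log n$ for geometrically ergodic Markov chains.

For fields on cubes, [VKF] gives the exponent $cx^2/(n+xn^{N/(N+1)}\log^Nn)$. When $x$ is proportional to $n$, Krebs [K2] gives the exponent $cn^{1/N}/\log^2n$.

**Theorem 1.** *Under (M) there is $c=c(N,\gamma)>0$ such that, for all $x>0$,*

$$
P(|S|\ge x)\le10\exp\Big(-c\min\Big\{\frac{x^2}{V},\ \frac{x}{L^N},\ x^{1/N}\Big\}\Big).
$$

For sequences the exponent is of order $x^2/(V+x\log n)$, which is at least the order of all three exponents of [MPR1]. For fixed $A$ we have $V\le Cn$. For $N\ge2$ we therefore get the exponent $c\min\{x^2/n,x^{1/N}\}$, with no logarithm.

The Gaussian term is clearly necessary. So are the other two.

**Theorem 2.** *Fix $\gamma>0$.*

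*(a) For every $\delta>0$ there is a stationary $\{0,1\}$-valued sequence with $\alpha(k)\le\beta(k)\le e^{-\gamma k}$ and $P(\xi_0=1)\le\delta$, such that*

$$P(\xi_1=\dots=\xi_n=1)\ge\exp(-Cn/\log n)\qquad\text{for all }n\ge2.$$

*(b) On every cube there is a field of symmetric signs satisfying (M) with $A=1$ and $P(|S|=n)\ge\frac13\exp(-\gamma n^{1/N})$.*

*(c) In no dimension can $L^N$ be replaced by $o(L^N)$ in Theorem 1, even for $A=1$.*

Here $\beta$ is the total variation distance between the joint law of past and future and the product of their laws. By (a), geometric mixing does not imply exponentially small large deviations. In contrast, $\phi$-mixing does, at any rate (see [BS]).

### 1.2 Learning

Under suitable $\beta$-mixing rates, VC classes have distribution-free uniform convergence rates and satisfy the uniform central limit theorem [Yu, AY, KV]. Countable VC classes converge uniformly under every ergodic process, but with no rate [AN]. Under $\alpha$-mixing, general quantitative results assume more, such as bracketing bounds [AP]. The next theorem shows that something more is necessary, whatever estimator is used.

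**Theorem 3.** *(a) There is a countable class $\mathcal C$ of finite subsets of $\mathbb N$, of VC dimension at most 4, with the following property. Let $n\ge2$ and $\lambda,\delta>0$, and let $\hat h$ be any learning rule, possibly randomized. Then there are $C\in\mathcal C$ and a stationary reversible finite-state Markov chain $(X_t)$, with all nontrivial eigenvalues in $[-\lambda,\lambda]$, such that the rule trained on $(X_t,1_C(X_t))_{t\le n}$ satisfies*

$$P\big(\hat h(X)\ne1_C(X)\big)\ge\tfrac12-\delta.$$

*Here $X$ is an independent draw from the stationary law $\mu$, and the chain has $\alpha(k)\le\lambda^k$. For real-valued estimators, the corresponding squared $L^2(\mu)$ risk is at least $\frac14-\delta$.*

*(b) For every $\lambda>0$ and $b_n\to0$ there are a countable class of VC dimension 2 and a stationary process with $\alpha(k)\le\lambda^k$ whose empirical measures satisfy*

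$$P\Big(\sup_C|\mu_n(C)-\mu(C)|\ge b_n\Big)\to1.$$

*In particular, the uniform central limit theorem can fail.*

These processes satisfy Theorem 1 for each fixed bounded function. So one cannot in general obtain uniform bounds by applying a fixed-function inequality to a sample-dependent cover, as is done in the appendix of [K1]. Our regression proof uses no covers.

### 1.3 Regression

Let $(X_s,Y_s)_{s\in\Lambda}$ be identically distributed and satisfy (M). The law $\mu$ of $X_s$ is arbitrary, on any measurable space $\mathcal X$. Let $m(x)=E[Y_s\mid X_s=x]$ and $\varepsilon_s=Y_s-m(X_s)$. Assume

$$|m|\le B,\qquad P(|\varepsilon_s|>z)\le\kappa_0e^{-\kappa_1z^\tau}.$$

This includes the model of [K1, Theorem 3.2]. The errors need not be independent of the design. Write $\|\cdot\|$ for the $L^2(\mu)$ norm, $T_B$ for truncation at $\pm B$, and $R_n(g)=n^{-1}\sum_s(Y_s-g(X_s))^2$.

Fix a collection of at most $n^b$ pairs $(U,F)$, where $U\subset\mathcal X$ is measurable and $F$ is a finite-dimensional space of square-integrable functions. Let $D(g)$ be the minimum of $\sum_i(1+\dim F_i)$ over families of these pairs such that the $U_i$ partition $\mathcal X$ and $g$ agrees on $U_i$ with a member of $F_i$. If there is no such family, $D(g)=\infty$.

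**Theorem 4.** *With probability at least $1-n^{-2}$, simultaneously for all $g$,*

$$
\|T_Bg-m\|^2\le4\big(R_n(g)-R_n(m)\big)+\kappa D(g),\qquad
\kappa=\frac{C(\log n)^{2N+1+2/\tau}}n.
$$

*The constant $C$ depends only on $N,A,\gamma,B,\kappa_0,\kappa_1,\tau,b$.*

**Corollary 5.** *(i) Let $\hat m$ be the truncated hard-thresholding estimator of [K1], with threshold $\lambda\ge0$, on any space $F$ of dimension $K\ge1$. The case $\lambda=0$ is least squares. Then*

$$E\|\hat m-m\|^2\le4\inf_{f\in F}\|f-m\|^2+4K\lambda^2+CK\kappa.$$

*(ii) For the design-adapted Haar system of [K1] on $\mathbb R^d$, with at most $n^b$ functions and $\lambda^2\ge C\kappa\log n$,*

$$E\|\hat m-m\|^2\le C\min_\pi\Big\{\lambda^2|\pi|+\inf_{f\in\mathcal F_c\circ\pi}\|f-m\|^2\Big\}.$$

*As in [K1], $\pi$ ranges over the dyadic partitions of the system and $\mathcal F_c\circ\pi$ is the span of the indicators of its cubes. In (ii), $C$ may also depend on $d$.*

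The remainder $K^{1+2/\tau}n^{-1/(N+1)}\operatorname{polylog}n$ of [K1, Theorem 3.2] has disappeared from (ii).

For example, take any design of bounded support, finest cubes of side about $1/n$, and the smallest threshold allowed in (ii). For every Hölder exponent $r\le1$ simultaneously, the risk is $n^{-2r/(2r+d)}\operatorname{polylog}n$. This exponent is optimal even for independent data [St]. The exponent in [K1] is $2r/\big((N+1)(2r+d+2d/\tau)\big)$. The near-optimal spatial wavelet rates of Li, discussed in [K1], require a known design density.

**Scope.** Theorem 3 concerns sequences under the usual past–future condition. I do not know whether it holds when mixing is required for all interlaced index sets. The examples in Theorem 2(b,c) are not stationary. The logarithmic powers in Theorem 4 are not claimed to be optimal.

**Standard facts.** If $0\le U\le a$ and $0\le U'\le a'$, then $|\operatorname{Cov}(U,U')|\le aa'\alpha(\sigma(U),\sigma(U'))$. If only $|U|\le a$ and $|U'|\le a'$, a factor 4 is needed. When independent processes are combined, $\beta$ is subadditive and maximal correlation is the supremum of the individual maximal correlations [Br]. Auxiliary notation below is local to each section.

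## 2. Proof of Theorem 1

We use Cantor-type sets as in [MPR1] and truncate block sums in the spirit of [MPR2]. The gain comes from tuning the gaps at each scale and averaging over translates. The averaging is a fractional-cover argument, as in [Ja].

Let $u=c\min\{x^2/V,x/L^N,x^{1/N}\}$, where $c\le1/32$ will be chosen small. We may assume $V>0$ and $u\ge1$, so that $x\ge4$. Put $t=4u/x$ and $w=u+2L$. Then

$$t^2V\le u/2,\qquad tL^N\le4c,\qquad tw^{N-1}\le4\cdot3^{N-1}c.\tag{2.1}$$

**Step 1: gaps.** Let $j_0$ be minimal with $2^{j_0}\ge8N(1+1/\gamma)L$. For $j\ge j_0$ set

$$a_j=\min\{t2^{N(j+1)},\,tn,\,2w\},\qquad g_j=\lceil(L+a_j)/\gamma\rceil.$$

If $N=1$, then $\sum_j2^{-j}a_j\le CtL$. If $N\ge2$, splitting the sum where $2^{Nj}$ passes $w/t$ gives two geometric series, so

$$\sum_j2^{-j}a_j\le C(tw^{N-1})^{1/N}.$$

Also $\sum_{j\ge j_0}2^{-j}(1+L/\gamma)\le1/(4N)$. By (2.1), we can therefore choose $c=c(N,\gamma)$ so that

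$$N\sum_{j\ge j_0}2^{-j}g_j\le\tfrac12,\qquad t2^{Nj_0}\le1.\tag{2.2}$$

**Step 2: a random subset.** Translate $\Lambda$ into $[0,2^J)^N$ with $J\ge j_0$. Let $\omega$ be uniform on $\{0,\dots,2^J-1\}^N$, and set

$$\Lambda_\omega=\{s\in\Lambda:\ (s_i+\omega_i)\bmod2^j\ge g_j\ \text{ for all }i\le N,\ j_0\le j\le J\}.$$

The probability $\theta$ that $s\in\Lambda_\omega$ does not depend on $s$, and $\theta\ge1/2$ by (2.2). With $S_B=\sum_{s\in B}Z_s$, we have

$$\theta S=E_\omega S_{\Lambda_\omega}.\tag{2.3}$$

**Step 3: a stopped Laplace transform.** Fix $\omega$ with $\Lambda_\omega\neq\emptyset$. Bisect $[0,2^{J+1})^N-\omega$ repeatedly, cycling through the coordinates, down to cubes of side $2^{j_0}$. The distinct nonempty intersections of these boxes with $\Lambda_\omega$ form a binary tree. It has at most $n$ leaves and fewer than $n$ internal nodes.

For each internal node $B$ there is a $j$ such that $|B|\le2^{N(j+1)}$ and its children $B_1,B_2$ are separated by a coordinate slab of width at least $g_j$. Define

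$$U_B=e^{tS_B}\,1\{tS_{B'}\le w\text{ for all nodes }B'\subsetneq B\}.$$

At a leaf, $|tS_B|\le1$, so $EU_B\le1+t^2\operatorname{Var}S_B$. At an internal node,

$$U_B=\prod_{i=1,2}U_{B_i}1\{tS_{B_i}\le w\}.$$

The two factors are nonnegative, and the product of their suprema is at most $e^{a_j}$. Hence

$$EU_B\le EU_{B_1}EU_{B_2}+Ae^{-\gamma g_j+a_j}\le EU_{B_1}EU_{B_2}+1/n.$$

Let $i(B)$ count the internal nodes contained in $B$. Induction gives

$$EU_B\le\exp\Big(\frac{i(B)}n+t^2\sum_{\text{leaves }B'\subseteq B}\operatorname{Var}S_{B'}\Big)\le e^{1+u/2}.$$

Let $F_\omega$ be the event that some node has $tS_B>w$. A minimal such node has $U_B>e^w$. Therefore

$$P(F_\omega)\le2ne^{1+u/2-w}\le e^{-u/2}/n.$$

The variable $S'_\omega=S_{\Lambda_\omega}1_{F_\omega^c}$ satisfies $Ee^{tS'_\omega}\le1+EU_{\Lambda_\omega}\le4e^{u/2}$. Both bounds are trivial if $\Lambda_\omega$ is empty.

**Step 4: averaging.** By (2.3), $\theta S\le E_\omega S'_\omega+nE_\omega1_{F_\omega}$. Thus $S\ge x$ forces

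$$tE_\omega S'_\omega\ge u\qquad\text{or}\qquad nE_\omega1_{F_\omega}\ge x/4\ge1.$$

By Jensen's and Markov's inequalities, these events have probabilities at most $4e^{-u/2}$ and $e^{-u/2}$. Apply the same argument to $-Z$, and replace $c$ by $c/2$. ∎

## 3. Proof of Theorem 2

For (a), we build the law from signed measures that favour long runs of ones but vanish when a much shorter block is hidden.

### Tiles

Let $r$ be a large integer and $R=r^4$. For integers $r\le\ell\le R$ put

$$h(\ell)=6+\log(\ell/r),\qquad f(\ell)=\ell/h(\ell),\qquad q(\ell)=\lfloor h(\ell)/6\rfloor.$$

Take $r$ so large that

$$r/h(R)^2\ge\log(4R^2),\qquad R^3e^{-r/(2h(R))}\le1/r.\tag{3.1}$$

A *tile* $T$ is an integer interval of length $\ell\in[r,R]$. Cut it, by a translation-invariant rule, into $q=q(\ell)$ consecutive *blocks* of lengths $\lfloor\ell/q\rfloor$ or $\lceil\ell/q\rceil$. Since $q\le\ell/r$ and $h/12\le q\le h/6$, every block $b$ satisfies

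$$\max\{r,3f(\ell)\}\le|b|\le24f(\ell).\tag{3.2}$$

Define a signed measure on $\{0,1\}^T$ by

$$\nu_T=e^{-f(\ell)}\bigotimes_b(\delta_{1^b}-\delta_{0^b}).$$

Summing out any one block gives the zero measure. The total variation norm is $\|\nu_T\|=2^qe^{-f(\ell)}$, and $2^q\le R$. So (3.1) gives

$$\sum_{T\ni0}\|\nu_T\|\,e^{f(|T|)/2}\le1/r.\tag{3.3}$$

For a finite interval $I$, define

$$P_I=\sum_{\mathcal T}\ \bigotimes_{T\in\mathcal T}\nu_T\ \otimes\bigotimes_{s\in I\setminus\bigcup\mathcal T}\delta_0.$$

The sum runs over all families $\mathcal T$ of disjoint tiles in $I$, including the empty family. The total mass is 1. The main point is that $P_I$ is nonnegative.

**Lemma 6.** *Suppose a word on a tile of length $\ell$ is constant on blocks and is not all ones. If its maximal runs of ones have lengths $m_i$, then*

$$\sum_if(m_i)\le f(\ell)-\log(4R^2).$$

*Proof.* Write $h=h(\ell)$, and let $z\ge1$ be the number of zero blocks. There are at most $2z$ runs. By (3.2), $m_i\ge\max\{r,3\ell/h\}$ and $\sum m_i\le\ell-3z\ell/h$. In particular, $h(m_i)\ge h-\log(h/3)\ge h/2$. Since $m\log(\ell/m)\le\ell/e$,

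$$f(m_i)-\frac{m_i}h=\frac{m_i\log(\ell/m_i)}{h\,h(m_i)}\le\frac\ell{h^2}.$$

Summing gives $\sum f(m_i)\le f(\ell)-3z\ell/h^2+2z\ell/h^2\le f(\ell)-\ell/h^2$. Now use (3.1). ∎

### Positivity

Fix a word $w_1w_2\dots$, and put $p_m=P_{[1,m]}(w_1\dots w_m)$ and $p_0=1$. Separating the families according to the tile that covers $m$, if any, gives

$$p_m=1\{w_m=0\}\,p_{m-1}+\sum_{r\le\ell\le\min(R,m)}\nu_{(m-\ell,m]}(w_{m-\ell+1}\dots w_m)\,p_{m-\ell}.$$

Let $p_m^+$ be the sum of the terms with positive coefficient. We prove by induction that

$$p_m\ge(1-1/R)\,p_m^+\ge0.\tag{3.4}$$

Consider a term with negative coefficient. It equals $-e^{-f(\ell)}p_{m-\ell}$, and its word satisfies the hypothesis of Lemma 6. Split this word into single zeros and maximal runs of ones. Each piece has a positive coefficient in the recursion at its right endpoint, namely $1$ or $e^{-f(m_i)}$.

Use the definition of $p_m^+$ for the last piece and the induction hypothesis for the others. This gives

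$$p_m^+\ge(1-1/R)^Re^{-\sum f(m_i)}p_{m-\ell}\ge R^2e^{-f(\ell)}p_{m-\ell}.$$

There are at most $R$ negative terms, so (3.4) follows. Every $P_I$ is therefore a probability measure.

### The stationary process

In the marginal of $P_I$ on an interval $W$, any family containing a tile disjoint from $W$ contributes zero. So the marginal does not depend on $I$ once $I$ extends $R$ sites beyond $W$ on both sides. These marginals are consistent and translation invariant. They define a stationary process $\xi^{(r)}$.

By (3.3), $P(\xi^{(r)}_0=1)\le1/r$. For $r^2\le n\le r^4$, applying (3.4) along the word $0^R1^n0^R$ gives

$$P(\xi^{(r)}_1=\dots=\xi^{(r)}_n=1)\ge(1-1/R)^{2R+1}e^{-f(n)}\ge\tfrac1{32}e^{-2n/\log n}.\tag{3.5}$$

To bound $\beta(k)$, let $m=\lfloor k/2\rfloor$ and let $I$ be a large interval. Then

$$P_I=P_{I\cap(-\infty,m]}\otimes P_{I\cap(m,\infty)}+\sum_{T\supset\{m,m+1\}}P_{I_T^-}\otimes\nu_T\otimes P_{I_T^+},$$

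where $I_T^\pm$ are the parts of $I$ on either side of $T$.

Sum out the sites $1,\dots,k-1$. If the block of $T$ containing $m$ has length at most $m$, it lies within these sites and the term vanishes. Otherwise $f(|T|)\ge k/48$, by (3.2). By (3.3), the surviving terms have total norm at most $e^{-k/96}/r$.

A law within $\eta$ in norm of a product law is within $3\eta$ of the product of its own marginals. Our bound is uniform over finite portions of the past and future. Hence

$$\beta^{(r)}(k)\le2e^{-k/96}/r.$$

Finally, let $r_i=r_0^{2^i}$ for $i\ge0$, take independent processes $\xi^{(r_i)}$, and put $\xi_t=\max_i\xi_t^{(r_i)}$. For large $r_0$,

$$P(\xi_0=1)\le2/r_0\le\delta,\qquad\beta(k)\le e^{-k/96}.$$

The intervals $[r_i^2,r_i^4]$ cover all $n\ge r_0^2$, so the lower bound (3.5) holds for $\xi$ at all such $n$. Smaller $n$ are covered by enlarging $C$. Keeping every $\lceil96\gamma\rceil$-th term gives the mixing rate $\gamma$. This proves (a).

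### Parts (b) and (c)

For (b), take a cube of side $r$ and $p=e^{-\gamma r}/3$. With probability $1-p$ use independent symmetric signs. Otherwise use one common symmetric sign. Any two disjoint sets of sites have $\beta\le3p=e^{-\gamma r}$, and all distances in the cube are less than $r$. Thus (M) holds, even for arbitrary pairs of sets, and $P(|S|=n)\ge p$.

For (c), take $K=\lceil2e^{\gamma r}\rceil$ cubes of side $r$ along the diagonal, with disjoint projections on every axis. On the $j$th cube let $Z_s=\zeta_j$. The $\zeta_j$ are independent, equal to $\pm1$ with probability $1/(2K)$ each, and zero otherwise.

At most one cube meets both half-spaces in (M), and none does if $k\ge r$. The coefficient is therefore at most $2/K$ for $k<r$ and zero afterwards, so (M) holds with $A=1$. Here $V=r^{2N}$ and $L\asymp r$.

As $r\to\infty$, $S/r^N$ converges in law to the difference $\Delta$ of two independent Poisson$(1/2)$ variables. If $L^N$ could be replaced by $o(L^N)$, taking $x=yr^N$ would give $P(|\Delta|\ge y)\le Ce^{-cy^2}$ for every positive integer $y$. This contradicts $P(\Delta=y)\ge e^{-1}2^{-y}/y!$. ∎

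## 4. Proof of Theorem 3

By [LPS], for every prime $p\equiv1\pmod4$ there are connected $(p+1)$-regular graphs of arbitrarily large girth whose adjacency eigenvalues, other than $p+1$, have modulus at most $2\sqrt p$.

Given $n,\lambda,\delta$, we can therefore choose a $D$-regular graph $G$ of girth greater than $2n$, with

$$n/D\le\delta,\qquad nD^n/|G|\le\delta,\tag{4.1}$$

on which the stationary simple random walk $(W_t)$ has all nontrivial eigenvalues in $[-\lambda,\lambda]$. The maximal correlation between its past and future at lag $k$ is at most $\lambda^k$, and hence so is $\alpha(k)$.

Call a path *short* if it has at most $n$ vertices. Call two vertices *near* if their distance is less than $n$. Two vertices are joined by at most one short path. With probability at least $1-\delta$, the walk $W_1,\dots,W_n$ never backtracks, and so forms a path.

### The class in (a)

A *switch* is a pair $(Q,y)$, where $Q$ is the vertex set of a path with $n$ vertices and the vertex $y$ is near no vertex of $Q$. For an assignment $\omega$ of bits to the switches, give each vertex $v$ a name and a label:

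$$x_v(\omega)=\Big(v,\ \big(\omega_{Q,y}:v\notin Q\cup\{y\}\big)\Big),\qquad
\ell_v(\omega)=\sum_{Q:\,(Q,v)\text{ a switch}}\omega_{Q,v}\pmod2.$$

Let $C_\omega=\{x_v(\omega):\ell_v(\omega)=1\}$. Names contain the vertex, so $1_{C_\omega}(x_v(\omega))=\ell_v(\omega)$.

Do this on disjoint domains for every $n$ and every $\lambda=\delta=1/j$. Let $\mathcal C$ consist of all the resulting sets $C_\omega$. The total domain is countable, and we identify it with $\mathbb N$.

### Its VC dimension is at most 4

Suppose five points are shattered. They lie in one $C_\omega$, so they are the names $x_v(\omega)$ of a set $T$ of five vertices of one graph. Every nonempty subset of $T$ then has the form

$$T(\omega')=\{v\in T:x_v(\omega)\in C_{\omega'}\}.$$

For $v\in T(\omega')$ the names $x_v(\omega)$ and $x_v(\omega')$ agree. Hence

$$T(\omega')\subset Q\cup\{y\}\quad\text{whenever }\omega_{Q,y}\ne\omega'_{Q,y}.\tag{4.2}$$

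First, no three vertices of $T$ lie on a short path. Otherwise let $b$ lie between $a$ and $c$, and choose $\omega'$ with $T(\omega')=\{a,c\}$. Consider any switch at which $\omega$ and $\omega'$ differ. Since $a$ and $c$ are near, (4.2) forces $a,c\in Q$. Uniqueness of short paths gives $b\in Q$, so $b\ne y$. Thus neither the name nor the label of $b$ changes. This gives $b\in T(\omega')$, a contradiction.

Next, each triple in $T$ equals $T(\omega')$ for some $\omega'\ne\omega$. By (4.2) and the previous paragraph, it consists of two vertices of some $Q$ together with the corresponding $y$. So every triple contains exactly one near pair.

The near pairs in $T$ must then form a matching. But a matching on five vertices leaves some triple with no edge. This is a contradiction.

### No rule learns the class

Choose $\omega$ uniformly and choose a uniform vertex $W$, independently of each other and of the walk. Put $X_t=x_{W_t}(\omega)$ and $X=x_W(\omega)$. For fixed $\omega$, $(X_t)$ is a relabelled copy of the walk, and $X$ is an independent draw from its stationary law.

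By (4.1), with probability at least $1-2\delta$ the set $Q=\{W_1,\dots,W_n\}$ is a path and $(Q,W)$ is a switch. Condition on such a walk and such a $W$, and flip the bit $\omega_{Q,W}$.

This flip preserves the law of $\omega$. It leaves all training names, all training labels and the test name $X$ unchanged. It reverses the test label.

Every classifier therefore has conditional error probability $1/2$, and every real-valued estimator has conditional squared error at least $1/4$. Averaging shows that some fixed $\omega$ gives the stated bound.

### Part (b)

Increasing $b_n$ if necessary, assume $b_n\ge n^{-1/2}$. Choose increasing integers $n_i$ such that $b_n\le2^{-i-3}$ for all $n\ge n_i$. Take disjoint graphs $G_i$, $i\ge1$, with parameters $n_i$, $\lambda$ and $\delta_i=1/(4i)$.

Let the class consist of the vertex sets of all their short paths. It has VC dimension 2, because a short path containing two vertices contains every vertex between them.

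Take independent stationary walks $W^{(i)}$, and independent indices $I_t$ with $P(I_t=i)=2^{-i}$. Set $X_t=W_t^{(I_t)}$. Its maximal correlation at lag $k$ is at most $\lambda^k$.

Let $n_{i-1}\le n<n_i$. Then $n2^{-i}\ge4nb_n\to\infty$. So with probability tending to one, at least $2^{-i-1}n$ of the indices $I_1,\dots,I_n$ equal $i$, and $W^{(i)}_1,\dots,W^{(i)}_n$ form a short path $C$. By (4.1), $\mu(C)\le2^{-i-2}$. Hence

$$\mu_n(C)-\mu(C)\ge2^{-i-2}\ge b_n.\qquad∎$$

## 5. Proof of Theorem 4 and Corollary 5

Write $E_n$ for the sample average and $\|f\|_n^2=E_nf^2$. Constants may now depend on $A$, so $L\asymp\log n$.

**Proposition 7.** *Let $F$ be spanned by $K\ge1$ square-integrable functions, and fix $b'>0$. With probability at least $1-n^{-b'}$,*

$$\int\min\{f^2,4B^2\}\,d\mu\le4\big(\|f\|_n^2-2E_n(\varepsilon f)\big)+K\kappa\qquad\text{for all }f\in F,\tag{5.1}$$

*where the constant in $\kappa$ depends on $b'$.*

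*Proof.* Call an event *likely* if its failure probability can be made smaller than any prescribed negative power of $n$ by adjusting the constants.

Take $M=CL^{1/\tau}\ge1$ such that $\max_s|\varepsilon_s|\le M$ is likely and $E\varepsilon^21_{\{|\varepsilon|>M\}}\le n^{-2}$. On that event the bracket in (5.1) is at least $-M^2$. This settles the cases where $K>n$ or $n$ is bounded. So assume $K\le n$ and $n$ large.

Let $\zeta_s=\zeta(X_s,Y_s)$ for a fixed function with $|\zeta|\le a$. Bound covariances by Cauchy–Schwarz at distances below $3L/\gamma$, and by mixing at larger distances. Their absolute sum is at most $CnL^NE\zeta^2+a^2$. By Theorem 1, it is likely that

$$|E_n\zeta-E\zeta|\le C\sqrt{L^{N+1}E\zeta^2/n}+CaL^{N+1}/n.\tag{5.2}$$

**Step 1: normalizing an arbitrary design.** We use a regularized scatter equation of the type studied by Maronna [Ma]. Let $\varphi:\mathcal X\to\mathbb R^K$ list the spanning functions. Put $\Gamma=n/(C_1L^{2N+1})$, with $C_1\geq1$ to be chosen, and fix $\eta>0$.

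There is a positive definite matrix $\Sigma$ with

$$\Sigma=\eta I+\int w\,\varphi\varphi^\top d\mu,\qquad w=\min\Big\{1,\frac\Gamma{\varphi^\top\Sigma^{-1}\varphi}\Big\}.$$

Indeed, the right side is continuous, bounded and increasing in $\Sigma$ for the positive semidefinite order. Its iterates from $\eta I$ therefore increase to a fixed point.

Set $\psi=\Sigma^{-1/2}\varphi$, $H=w\psi\psi^\top$ and $O=\{|\psi|^2>\Gamma\}$. Then

$$0\preceq H\preceq\Gamma I,\qquad EH=I-\eta\Sigma^{-1}\preceq I,\qquad\mu(O)\le K/\Gamma.\tag{5.3}$$

The last bound holds because $\operatorname{tr}H=\Gamma$ on $O$. No constant below depends on $\eta$.

**Step 2: it is likely that $\|E_nH-EH\|_{\rm op}\le1/4$.** Choose an even integer $p\asymp L$ with $p/L$ as large as required, and let $\ell=\lceil C_2L^2\rceil$. Tile $\mathbb Z^N$ by cubes of side $\ell$, and sort them into $2^N$ parity classes. For one class put

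$$G_Q=\sum_{s\in Q\cap\Lambda}\big(H(X_s)-EH\big),\qquad G=\sum_QG_Q.$$

With $\rho=\ell^N\Gamma$, (5.3) gives $\|G_Q\|_{\rm op}\le\rho$ and $\sum_QEG_Q^2\preceq\rho nI$. We choose $C_1$ last, which makes $\rho p/n$ as small as we wish.

Let $\widetilde G$ be the sum of independent copies of the $G_Q$. Expand $\operatorname{tr}G^p$ into at most $n^{2p}$ products of $p$ matrix entries, each entry bounded by $\rho\le n$. Any set of two or more cubes in the class can be split into two nonempty parts separated by a coordinate slab of width $\ell$. At most $p-1$ applications of (M) therefore factorize each expectation over distinct cubes. Thus, for large $C_2$,

$$|E\operatorname{tr}G^p-E\operatorname{tr}\widetilde G^p|\le4pAe^{-\gamma\ell}n^{3p}\le1.$$

The matrix Bernstein inequality for independent sums [Tr] gives

$$P(\|\widetilde G\|_{\rm op}\ge y)\le2K\exp\Big(-\frac{y^2}{2\rho n+2\rho y/3}\Big).$$

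Integrating, $(E\|\widetilde G\|_{\rm op}^p)^{1/p}\le C(\sqrt{\rho np}+\rho p)$. For large $C_1$ this is at most $y_0/e$, where $y_0=2^{-N}n/4$. Markov's inequality now gives

$$P(\|G\|_{\rm op}\ge y_0)\le Ke^{-p}+y_0^{-p}\le(n+1)e^{-p}.$$

A union bound over the parity classes proves the claim.

**Step 3: the exceptional set and the noise.** By (5.2) and (5.3), it is likely that

$$E_n1_O\le CKL^{2N+1}/n.$$

Next, apply (5.2) to $\zeta=\varepsilon1_{\{|\varepsilon|\le M\}}\psi_j1_{O^c}$ for each $j\le K$. We have $|\zeta|\le M\sqrt\Gamma$. Since $E\psi_j^21_{O^c}\le(EH)_{jj}\le1$, we also have $E\zeta^2\le M^2$. Finally, $E[\varepsilon\mid X]=0$ and Cauchy–Schwarz give $|E\zeta|\le1/n$.

As $\Gamma L^{N+1}\le n$, it is therefore likely that the vector $\xi=E_n(\varepsilon\psi1_{O^c})$ satisfies

$$|\xi|^2\le CKM^2L^{N+1}/n.$$

**Step 4: conclusion.** Work on the intersection of these likely events. Write $f=\theta\cdot\varphi=z\cdot\psi$, where $z=\Sigma^{1/2}\theta$. By (5.3) and Step 2,

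$$\int\min\{f^2,4B^2\}\,d\mu\le|z|^2+4B^2K/\Gamma,\qquad\tfrac34|z|^2\le\|f\|_n^2+\eta|\theta|^2.$$

Splitting the noise term over $O^c$ and $O$ gives

$$8|E_n(\varepsilon f)|\le8|z||\xi|+8M\sqrt{E_n1_O}\,\|f\|_n
\le\tfrac12|z|^2+32|\xi|^2+2\|f\|_n^2+8M^2E_n1_O.$$

Together these yield (5.1) with an extra term $2\eta|\theta|^2$, on an event $\mathcal E_\eta$ of probability at least $1-n^{-b'}$. The event $\limsup_j\mathcal E_{1/j}$ also has probability at least $1-n^{-b'}$. On it the extra term can be dropped for every $\theta$. ∎

**Proof of Theorem 4.** For each pair $(U,F)$, apply Proposition 7 with $b'=b+2$ to the space $1_U\cdot(F+\mathbb Rm)$. Take a union bound over the pairs.

Given $g$, apply (5.1) to $f=(g-m)1_{U_i}$ on each cell of a partition attaining $D(g)$, and sum. The theorem follows from

$$|T_Bg-m|\le\min\{|g-m|,2B\},\qquad R_n(g)-R_n(m)=\|g-m\|_n^2-2E_n\big(\varepsilon(g-m)\big).\qquad∎$$

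**Proof of Corollary 5.** Write $\hat m=T_B\hat g$. Suppose that, on the event of Theorem 4,

$$\|\hat m-m\|^2\le4\big(R_n(f)-R_n(m)\big)+\Delta\tag{5.4}$$

for a fixed function $f$ and a constant $\Delta\geq0$. The complementary event has probability at most $n^{-2}$. On it the loss is at most $4B^2$, and the integral of $R_n(m)$ over it is at most $(E\varepsilon^4)^{1/2}/n$. Hence

$$E\|\hat m-m\|^2\le4\|f-m\|^2+\Delta+C/n.$$

It remains to verify (5.4). Let $J$ be the set of retained coefficients. Hard thresholding in an empirically orthonormal basis minimizes $R_n+\lambda^2|J|$.

For (i), this gives $R_n(\hat g)\le R_n(f)+K\lambda^2$ for every $f\in F$. Theorem 4 with the single pair $(\mathcal X,F)$ yields (5.4) with $\Delta=4K\lambda^2+(K+1)\kappa$.

For (ii), take as sets $U$ all dyadic cubes of the system and the complement of their union, each with the space of constants. Let $r_0$ be the number of coarsest cubes, and let $h\le C\log n$ be the depth.

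A wavelet on a cube $Q$ is constant on the children of $Q$ and zero outside $Q$. Splitting $Q$ and its ancestors for each retained wavelet shows that

$$D(\hat g)\le2(1+r_0+2^dh|J|).$$

If $\lambda^2\ge2^d(h+1)\kappa$, then $\kappa D(\hat g)\le2\lambda^2(|\pi|+|J|)$ for every $\pi$, because $|\pi|\ge r_0$.

On the sample, each $f\in\mathcal F_c\circ\pi$ is a combination of at most $|\pi|$ basis functions [K1, Lemma 5.1]. Thus $R_n(\hat g)+\lambda^2|J|\le R_n(f)+\lambda^2|\pi|$. Theorem 4 now gives (5.4) with $\Delta=6\lambda^2|\pi|$. ∎

## References

- [Ad] R. Adamczak, A tail inequality for suprema of unbounded empirical processes with applications to Markov chains, *Electron. J. Probab.* 13 (2008).
- [AN] T. Adams, A. Nobel, Uniform convergence of Vapnik–Chervonenkis classes under ergodic sampling, *Ann. Probab.* 38 (2010).
- [AP] D. Andrews, D. Pollard, An introduction to functional central limit theorems for dependent stochastic processes, *Int. Stat. Rev.* 62 (1994).
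- [AY] M. Arcones, B. Yu, Central limit theorems for empirical and U-processes of stationary mixing sequences, *J. Theoret. Probab.* 7 (1994).
- [Br] R. Bradley, Basic properties of strong mixing conditions, *Probab. Surveys* 2 (2005).
- [BS] W. Bryc, W. Smolenski, On the convergence of averages of mixing sequences, *J. Theoret. Probab.* 6 (1993).
- [Ja] S. Janson, Large deviations for sums of partly dependent random variables, *Random Structures Algorithms* 24 (2004).
- [K1] J. Krebs, Orthogonal series estimates on strong spatial mixing data, arXiv:1609.06865.
- [K2] J. Krebs, A note on exponential inequalities in Hilbert spaces for spatial processes with applications to the functional kernel regression model, arXiv:1708.08505.
- [KV] R. Karandikar, M. Vidyasagar, Rates of uniform convergence of empirical means with mixing processes, *Statist. Probab. Lett.* 58 (2002).
- [LPS] A. Lubotzky, R. Phillips, P. Sarnak, Ramanujan graphs, *Combinatorica* 8 (1988).
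- [Ma] R. Maronna, Robust M-estimators of multivariate location and scatter, *Ann. Statist.* 4 (1976).
- [MPR1] F. Merlevède, M. Peligrad, E. Rio, Bernstein inequality and moderate deviations under strong mixing conditions, *IMS Collections* 5 (2009), arXiv:1202.4777.
- [MPR2] F. Merlevède, M. Peligrad, E. Rio, A Bernstein type inequality and moderate deviations for weakly dependent sequences, *Probab. Theory Related Fields* 151 (2011).
- [St] C. Stone, Optimal global rates of convergence for nonparametric regression, *Ann. Statist.* 10 (1982).
- [Tr] J. Tropp, User-friendly tail bounds for sums of random matrices, *Found. Comput. Math.* 12 (2012).
- [VKF] E. Valenzuela-Domínguez, J. Krebs, J. Franke, A Bernstein inequality for spatial lattice processes, arXiv:1702.02023.
- [Yu] B. Yu, Rates of convergence for empirical processes of stationary mixing sequences, *Ann. Probab.* 22 (1994).
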